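\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bfeta}{\boldsymbol{\eta}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{A direct a priori estimate in the flux problem\\ for the steady
Navier--Stokes equations\\ in plane domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that the steady Navier--Stokes equations in a bounded
plane Lipschitz domain have a solution for every boundary datum in $W^{1/2,2}$
with zero total flux. This contains the theorem of Korobkov, Pileckas and Russo
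on doubly connected domains with the outflow condition. The Dirichlet integral
is estimated directly, by means of one test function built from the total head
pressure. No limit passage to the Euler equations is made.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^2$ be a bounded domain with Lipschitz boundary, and let
$\Gamma_1,\dots,\Gamma_N$ be the connected components of $\partial\Omega$. A
steady viscous incompressible flow in $\Omega$ with boundary velocity $\ba$ is
a solution of
\begin{equation}\label{NS}
\left\{\begin{array}{rcll}
-\nu\Delta\bu+(\bu\cdot\nabla)\bu+\nabla p&=&0&\quad\text{in }\Omega,\\[3pt]
\dv\bu&=&0&\quad\text{in }\Omega,\\[3pt]
\bu&=&\ba&\quad\text{on }\partial\Omega,
\end{array}\right.
\end{equation}
where $\nu>0$. Such a flow can exist only if
\begin{equation}\label{flux}
\F_1+\dots+\F_N=0,\qquad \F_j=\int_{\Gamma_j}\ba\cdot\bn\,dS,
\end{equation}
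$\bn$ being the unit normal pointing out of $\Omega$.

J.~Leray \cite{Leray} solved \eqref{NS} when every $\F_j$ vanishes. The
question whether \eqref{flux} alone suffices is known as Leray's problem, and
it comes down to an a priori bound for the Dirichlet integral. The classical
route to this bound, through a cut-off extension of $\ba$, is in general closed
when the fluxes are large \cite{Takeshita}. The work on large fluxes has
therefore mostly followed Leray's argument by contradiction, in which an
unbounded sequence of solutions is normalized and converges to a solution of
the Euler equations. L.V.~Kapitanskii and K.~Pileckas \cite{KP} and Ch.J.~Amick
\cite{Amick} showed that the limit pressure is constant on each $\Gamma_j$.
Amick deduced existence for a class of symmetric flows, for which H.~Fujita
\cite{Fujita} later found an effective estimate.

The first result for arbitrary large data without symmetry is due to
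M.V.~Korobkov, K.~Pileckas and R.~Russo \cite{KPR13}. They proved that
\eqref{NS}, \eqref{flux} is solvable for $\ba\in W^{1/2,2}(\partial\Omega)$ if
$N=2$ and the flux through the inner component is nonnegative. Their proof
rests on Hardy space estimates for the Euler pressure and on a maximum
principle for the limit total head pressure. The latter is derived from a
Bernoulli law for Sobolev solutions, which uses the Morse--Sard theorem of
\cite{BKK}. In \cite{KPR15} the same authors removed the restrictions on $N$
and on the sign, assuming $\partial\Omega\in C^2$ and
$\ba\in W^{3/2,2}(\partial\Omega)$. Under the same smoothness assumptions,
there is a simplified plane proof in their book \cite[\S\S5.2--5.3]{KPRbook},
and a proof for helical flows that avoids the Bernoulli law in
\cite{KLW}.\footnote{For these two works we rely on the account given in
\cite{Zhang}.} Recently Z.~Zhang \cite{Zhang} obtained existence for arbitrary
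fluxes with Lipschitz boundary and $\ba\in W^{1/2,2}(\partial\Omega)$. He uses
the Euler limit, the Morse--Sard theorem and boundary estimates for the Stokes
system in Lipschitz domains. He also treats external forces and axially
symmetric flows, which we do not consider.

Here we give a simpler proof of the theorem of \cite{KPR13}. It uses neither
the sign of the flux nor the number of components, so we state the result for
all $N$ and all fluxes (Theorem~1). In this generality the statement is the
plane, force-free case of \cite{Zhang}. What is new is the proof, which works
with a single solution and gives an effective bound. It needs no Euler limit,
stream function, analysis of level lines or maximum principle. Regularity
theory enters only through the interior smoothness of weak solutions.

The argument runs as follows. Write $\bu=\bw+\bA$, where $\bA$ extends $\ba$,
and let $J=\|\nabla\bw\|_{L^2(\Omega)}$. Hardy's inequality provides curves
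near the $\Gamma_j$ on which the total head pressure $\Phi=p+\frac12|\bu|^2$
oscillates by at most $\eps=c_0J^2/\log J$. We truncate $-\Phi$ to a function
$T$ which is constant near each $\Gamma_j$ and has minimum $\eps$, and we test
the equations with $\bw/T$. The resulting inequality gives both
$J^2\le c\max T$ and $\max T\le c\,\eps$. Hence $\log J$ is bounded.

Several ingredients come from earlier work. Lemma~3 is an energy estimate for
the vorticity of the kind used by D.~Gilbarg and H.F.~Weinberger \cite{GW}. The
choice of curves in Lemma~4 is a quantitative form of an argument applied to
Euler flows in \cite{Amick} and \cite[Lemma~8]{KR}. Lipschitz collars are used
for this problem in \cite{Zhang}. The closest idea is that of \cite{KPR15},
where $\nabla\Phi$ is estimated between level lines from above by the fluxes,
and from below because these lines separate the boundary components. Our
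estimate of $\nabla\log T$ is an integrated form of that comparison. Testing
with a reciprocal in order to control a logarithm is J.~Moser's device
\cite{Moser}.

\section{Notation and preliminary results}

We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, $|E|$ for the Lebesgue
measure of a subset of $\R$ or $\R^2$, and $d(x)=\dist(x,\partial\Omega)$.
Further,
\[
(v_1,v_2)^\perp=(-v_2,v_1),\qquad \nabla^\perp=(-\partial_2,\partial_1),\qquad
\curl\mathbf v=\partial_1v_2-\partial_2v_1 .
\]
The solenoidal fields in $W^{1,2}_0(\Omega)$ form a Hilbert space $H(\Omega)$
with the norm $\|\nabla\bw\|_2=\|\curl\bw\|_2$. Besides the Sobolev, Poincar\'e
and trace inequalities, we use those of Hardy and Ladyzhenskaya:
\begin{equation}\label{HL}
\|f/d\|_2\le c\|\nabla f\|_2,\qquad
\|f\|_4^2\le c\|f\|_2\|\nabla f\|_2\qquad\forall f\in W_0^{1,2}(\Omega).
\end{equation}
A \emph{weak solution} of \eqref{NS} is a solenoidal field
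$\bu\in W^{1,2}(\Omega)$ with trace $\ba$ such that
\begin{equation}\label{weak}
\nu\int_\Omega\nabla\bu\cdot\nabla\bfeta\,dx
=\int_\Omega(\bu\cdot\nabla)\bfeta\cdot\bu\,dx\qquad\forall\bfeta\in H(\Omega).
\end{equation}

We quote two standard lemmas. For the first see \cite[Chapters III and
IX]{Galdi}; for the second see \cite[\S7]{LV} or \cite[Theorem~2.3]{Licht}.

\medskip
{\bf Lemma 1.} {\it {\rm(i)} Every $\ba\in W^{1/2,2}(\partial\Omega)$
satisfying \eqref{flux} is the trace of a solenoidal field in
$W^{1,2}(\Omega)$.

{\rm(ii)} Every weak solution $\bu$ has a pressure $p\in L^2(\Omega)$. Both
$\bu$ and $p$ belong to $C^\infty(\Omega)$, and they satisfy the differential
equations in \eqref{NS} pointwise.}

\medskip
{\bf Lemma 2.} {\it There is a bi-Lipschitz map $\Lambda$ of
$\partial\Omega\times[0,1]$ onto a neighbourhood of $\partial\Omega$ in
$\overline\Omega$ such that $\Lambda(y,0)=y$.}

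\medskip
For $0<t<1$ put
\[
S_t=\Lambda(\partial\Omega\times\{t\}),\qquad
\Omega_t=\Omega\setminus\Lambda(\partial\Omega\times[0,t]).
\]
Then $\partial\Omega_t=S_t$ consists of the $N$ disjoint closed Lipschitz
curves $S_t^j=\Lambda(\Gamma_j\times\{t\})$, and the divergence theorem holds
in $\Omega_t$. The set $\Omega\setminus\Omega_t$ consists of the $N$ disjoint
strips $\Lambda(\Gamma_j\times(0,t])$. Since $\Lambda$ is bi-Lipschitz, we
have, with $c=c(\Omega)$,
\begin{gather}
d\le ct\ \text{ on }S_t,\qquad d\ge t/c\ \text{ in }\Omega_t,\qquad
|\Omega\setminus\Omega_t|\le ct,\label{geom}\\
\int_0^1\!\!\int_{S_t}|f|\,dS\,dt\le c\|f\|_1,\qquad
\int_{S_t}|f|\,dS\le c\|f\|_{W^{1,2}(\Omega)}.\label{fub}
\end{gather}
The first inequality in \eqref{fub} is Fubini's theorem. The second follows by
applying $\sup|\varphi|\le\int_0^1(|\varphi|+|\varphi'|)\,dt$ along the lines
$t\mapsto\Lambda(y,t)$.

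\section{The total head pressure}

In this section $\nu=1$, and $\bu=\bw+\bA$ is a weak solution with
\begin{equation}\label{setting}
\bw\in H(\Omega),\qquad \dv\bA=0,\qquad \|\bA\|_{W^{1,2}(\Omega)}\le\kappa,
\qquad J:=\|\nabla\bw\|_2\ge e .
\end{equation}
From now on constants $c,c_0,c_1,\dots$ depend only on $\Omega$ and $\kappa$.
Put
\[
\omega=\curl\bu,\qquad \Phi=p+\tfrac12|\bu|^2,\qquad \delta=J^{-1/6}.
\]
Then $\Phi\in L^2(\Omega)$, $\|\bA\|_8\le c$ and
$\|\omega\|_2+\|\bu\|_4+\|\bw\|_8\le cJ$.

Since $\Delta\bu=\nabla^\perp\omega$ and
$(\bu\cdot\nabla)\bu=\frac12\nabla|\bu|^2+\omega\bu^\perp$, the momentum
equation reads
\begin{equation}\label{mom}
\nabla\Phi=\nabla^\perp\omega-\omega\bu^\perp=\bR-\omega\bw^\perp,
\qquad\text{where}\quad \bR=\nabla^\perp\omega-\omega\bA^\perp .
\end{equation}
Integrating by parts against $\bfeta\in C_0^\infty(\Omega)$ and using density,
we get
\begin{equation}\label{ident}
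\int_\Omega\big(\omega\curl\bfeta+\omega\,\bu^\perp\cdot\bfeta
-\Phi\dv\bfeta\big)\,dx=0\qquad\forall\bfeta\in W^{1,2}_0(\Omega).
\end{equation}
Away from the boundary, $\bR$ is of lower order than $J^2$.

\medskip
{\bf Lemma 3.} \ $\|\bR\|_{L^2(\Omega_\delta)}\le cJ^{11/6}$.

\medskip
{\bf Proof.} By \eqref{geom} there is $\zeta\in C_0^\infty(\Omega)$ with
$0\le\zeta\le1$, $\zeta=1$ in $\Omega_\delta$ and $|\nabla\zeta|\le c/\delta$.
Let $Y=\|\nabla(\zeta\omega)\|_2$. The curl of \eqref{mom} is
$\Delta\omega=\bu\cdot\nabla\omega$. Multiplying this equation by
$\zeta^2\omega$, integrating, and using \eqref{HL}, we find
\begin{align*}
Y^2&=\int_\Omega\omega^2|\nabla\zeta|^2\,dx
+\int_\Omega\zeta\omega^2\,\bu\cdot\nabla\zeta\,dx\\
&\le c\delta^{-2}J^2+c\delta^{-1}\|\omega\|_2\|\bu\|_4\|\zeta\omega\|_4
\le cJ^{7/3}+cJ^{8/3}Y^{1/2}.
\end{align*}
Hence $Y\le cJ^{16/9}\le cJ^{11/6}$. Finally,
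$\|\bR\|_{L^2(\Omega_\delta)}\le Y+\|\zeta\omega\|_4\|\bA\|_4\le cY$. \qed

\medskip
{\bf Lemma 4.} {\it There are $c_0\ge1$ and $t\in(\delta,\sqrt\delta)$ such
that}
\begin{equation}\label{curve}
\int_{S_t}|\nabla\Phi|\,dS\le\eps:=\frac{c_0J^2}{\log J}.
\end{equation}

{\bf Proof.} By \eqref{geom}, \eqref{fub}, \eqref{mom}, Lemma~3 and Hardy's
inequality,
\[
\int_\delta^{\sqrt\delta}\Big(\int_{S_t}|\nabla\Phi|\,dS\Big)\frac{dt}{t}
\le\frac c\delta\int_{\Omega_\delta}|\bR|\,dx
+c\int_\Omega|\omega|\,\frac{|\bw|}{d}\,dx\le cJ^2 .
\]
It remains to note that $\int_\delta^{\sqrt\delta}dt/t=\frac1{12}\log J$. \qed

\section{Existence theorem}

{\bf Theorem 1.} {\it Let $\Omega\subset\R^2$ be a bounded Lipschitz domain,
let $\nu>0$, and let $\ba\in W^{1/2,2}(\partial\Omega)$ satisfy \eqref{flux}.
Then problem \eqref{NS} has a weak solution.}

\medskip
The existence theorems of \cite{KPR13} are the case $N=2$, with a lower bound
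imposed on the flux through the inner component.

\medskip
{\bf Proof.} In Steps 1--3 we show that \eqref{setting}, with $\nu=1$, implies
$J\le C(\Omega,\kappa)$. Step~4 is the usual fixed point argument.

\medskip
1. \emph{Truncation of $\Phi$.} Fix $t$ and $\eps$ from Lemma~4. Note that
$\eps\ge1$, and that $J^\alpha\le c\,\eps$ for each fixed $\alpha<2$. The set
$B=\Phi(S_t)$ is the union of the $N$ compact intervals $\Phi(S_t^j)$, and
$|B|\le\eps$ by \eqref{curve}. Let $E$ be the set of gaps between these
intervals, $E=[\min B,\max B]\setminus B$, and define
\[
\theta(s)=\eps+|E\cap(s,\infty)|,\qquad M=\eps+|E|,\qquad L=\log(M/\eps).
\]
The function $\theta$ is continuous and piecewise linear, with slope $-1$ on
$E$ and slope $0$ elsewhere. It decreases from $M$ at $\min B$ to $\eps$ at
$\max B$. (If $E$ is empty, then $\theta\equiv\eps=M$.)

Let $T=\theta(\Phi)$ in $\overline{\Omega_t}$. This function is constant on
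each curve $S_t^j$, and we extend it by that constant to the strip between
$S_t^j$ and $\Gamma_j$. Then $T\in W^{1,\infty}(\Omega)$ and $\eps\le T\le M$.
Almost everywhere, $\nabla T=-\nabla\Phi$ in $\Omega_t\cap\{\Phi\in E\}$ and
$\nabla T=0$ in the rest of $\Omega$. In particular,
\begin{equation}\label{key}
-\nabla\Phi\cdot\nabla T=|\nabla T|^2 .
\end{equation}

Put $X=\|\nabla\log T\|_2$. The function $\log T$ equals $\log\eps$ on one of
the components $\Gamma_j$ and $\log M$ on one of them. The trace and Poincar\'e
inequalities, applied to $\log T$ minus its mean value, therefore give
\begin{equation}\label{cap}
L\le cX .
\end{equation}

\medskip
2. \emph{The test function.} Take $\bfeta=\bw/T\in W_0^{1,2}(\Omega)$ in
\eqref{ident}.

The term containing $\Phi$ vanishes. Indeed, the function
$g(s)=\int_{\min B}^s r\,(1/\theta)'(r)\,dr$ is constant on each interval
$\Phi(S_t^j)$. So $g(\Phi)$ extends by constants from $\overline{\Omega_t}$ to
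a function $G\in W^{1,\infty}(\Omega)$, and $\nabla G=\Phi\nabla(1/T)$. As
$\bw\in H(\Omega)$,
\[
\int_\Omega\Phi\dv\bfeta\,dx=\int_\Omega\bw\cdot\nabla G\,dx=0 .
\]
For the other two terms we use \eqref{mom}, \eqref{key} and
$\bu^\perp\cdot\bw=-\bw^\perp\cdot\bA$:
\begin{align*}
\omega\curl\bfeta&=\frac{\omega\curl\bw}{T}
+\frac{\omega\bw^\perp\cdot\nabla T}{T^2}
=\frac{\omega\curl\bw}{T}+\frac{|\nabla T|^2+\bR\cdot\nabla T}{T^2},\\
\omega\,\bu^\perp\cdot\bfeta&=-\frac{\omega\bw^\perp\cdot\bA}{T}
=\frac{(\nabla\Phi-\bR)\cdot\bA}{T}.
\end{align*}
In the second line we use the last expression in $\Omega_t$ and the middle one
in $\Omega\setminus\Omega_t$. Thus \eqref{ident} becomes
\begin{equation}\label{main}
\int_\Omega\frac{\omega\curl\bw}{T}\,dx+X^2=I_1+I_2-I_3,
\end{equation}
where
\begin{gather*}
I_1=\int_{\Omega_t}\frac{\bR\cdot(\bA-\nabla\log T)}{T}\,dx,\qquad
I_2=\int_{\Omega\setminus\Omega_t}\frac{\omega\bw^\perp\cdot\bA}{T}\,dx,\\
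I_3=\int_{\Omega_t}\frac{\bA\cdot\nabla\Phi}{\theta(\Phi)}\,dx .
\end{gather*}

\medskip
3. \emph{The a priori estimate.} Since
$2\omega\curl\bw\ge(\curl\bw)^2-(\curl\bA)^2$ and $1\le T\le M$, the integral
on the left of \eqref{main} is at least $J^2/(2M)-c$.

Next, $T\ge\eps$ and $\delta<t<J^{-1/12}$. So Lemma~3, H\"older's inequality
and \eqref{geom} give
\begin{align*}
|I_1|&\le c\,\eps^{-1}J^{11/6}(1+X)\le c(1+X),\\
|I_2|&\le\eps^{-1}\|\omega\|_2\|\bw\|_8\|\bA\|_8\,|\Omega\setminus\Omega_t|^{1/4}
\le c\,\eps^{-1}J^{2-1/48}\le c .
\end{align*}
To estimate $I_3$, let $\beta(s)=\int_{\min B}^s dr/\theta(r)$. For $s\in B$ we
have
\[
0\le\beta(s)\le\int_E\frac{-\theta'(r)}{\theta(r)}\,dr+\frac{|B|}{\eps}\le L+1 .
\]
Hence, by the divergence theorem, \eqref{fub} and \eqref{cap},
\[
|I_3|=\Big|\int_{S_t}\beta(\Phi)\,\bA\cdot\bn\,dS\Big|\le c(L+1)\le c(1+X).
\]
Altogether, \eqref{main} yields
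\[
\frac{J^2}{2M}+X^2\le c(1+X).
\]
It follows that $X\le c$. Therefore $L\le c_1$ by \eqref{cap}, and
$J^2\le c_2M$. Consequently
\[
J^2\le c_2\,\eps\,e^{L}\le c_0c_2e^{c_1}\frac{J^2}{\log J},
\]
that is,
\begin{equation}\label{bound}
\log J\le c_0c_2e^{c_1}.
\end{equation}

\medskip
4. \emph{Existence.} Now let $\nu>0$ be arbitrary. By Lemma~1(i), $\ba$ has a
solenoidal extension $\bU\in W^{1,2}(\Omega)$. Subtracting an element of
$H(\Omega)$ given by the Riesz theorem, we may assume that
$\int_\Omega\nabla\bU\cdot\nabla\bfeta\,dx=0$ for all $\bfeta\in H(\Omega)$.
For $\bw\in H(\Omega)$ set $\bu=\bw+\bU$ and define
$\mathcal K\bw\in H(\Omega)$ by
\[
\nu\int_\Omega\nabla(\mathcal K\bw)\cdot\nabla\bfeta\,dx
=\int_\Omega(\bu\cdot\nabla)\bfeta\cdot\bu\,dx\qquad\forall\bfeta\in H(\Omega).
\]
A fixed point of $\mathcal K$ gives a weak solution of \eqref{NS}. The map
$\mathcal K$ is continuous and compact, because $W^{1,2}(\Omega)$ is compactly
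embedded in $L^4(\Omega)$. By the Leray--Schauder theorem it has a fixed point
provided the solutions of $\bw=\lambda\mathcal K\bw$, $0\le\lambda\le1$, form a
bounded set.

For such a solution, the field $\lambda\bu/\nu$ satisfies \eqref{weak} with
viscosity $1$. Apply \eqref{bound} to it, with $\bA=\lambda\bU/\nu$ and
$\kappa=1+\|\bU\|_{W^{1,2}(\Omega)}/\nu$. (If $J<e$, no estimate is needed.) We
obtain $\|\lambda\bu\|_4\le C$, with $C$ independent of $\lambda$ and $\bw$.
Taking $\bfeta=\bw$ and using $\int_\Omega(\bu\cdot\nabla)\bw\cdot\bw\,dx=0$,
we conclude that
\[
\nu\|\nabla\bw\|_2^2=\lambda\int_\Omega(\bu\cdot\nabla)\bw\cdot\bU\,dx
\le C\|\bU\|_4\|\nabla\bw\|_2 .
\]
This is the required bound. \qed

\medskip
{\bf Remark 1.} For $\kappa\ge1$, each constant in Section~3 and in Steps 1--3
can be taken in the form $c(\Omega)\kappa^m$, with an absolute exponent $m$. So
\eqref{bound} is an effective estimate, valid for every weak solution with
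$\nu=1$:
\[
\|\nabla(\bu-\bA)\|_2\le\exp\exp\big(c(\Omega)\kappa^m\big).
\]

{\bf Remark 2.} The proof is two-dimensional in an essential way. On a curve,
the integral of $|\nabla\Phi|$ controls the oscillation of $\Phi$, and this is
what gives $|B|\le\eps$. On a surface it does not, so the argument says nothing
about general three-dimensional domains.

\begin{thebibliography}{99}

\bibitem{Amick} Ch.J. Amick, Existence of solutions to the nonhomogeneous
steady Navier--Stokes equations, \emph{Indiana Univ. Math. J.} {\bf33} (1984),
817--830.

\bibitem{BKK} J. Bourgain, M.V. Korobkov, J. Kristensen, On the Morse--Sard
property and level sets of Sobolev and BV functions, \emph{Rev. Mat. Iberoam.}
{\bf29} (2013), 1--23.

\bibitem{Fujita} H. Fujita, On stationary solutions to Navier--Stokes equations
in symmetric plane domains under general outflow conditions, \emph{Pitman Res.
Notes Math.} {\bf388} (1998), 16--30.

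\bibitem{Galdi} G.P. Galdi, \emph{An Introduction to the Mathematical Theory of
the Navier--Stokes Equations: Steady-State Problems}, 2nd ed., Springer, 2011.

\bibitem{GW} D. Gilbarg, H.F. Weinberger, Asymptotic properties of Leray's
solution of the stationary two-dimensional Navier--Stokes equations,
\emph{Russian Math. Surveys} {\bf29} (1974), 109--123.

\bibitem{KP} L.V. Kapitanskii, K. Pileckas, On spaces of solenoidal vector
fields and boundary value problems for the Navier--Stokes equations in domains
with noncompact boundaries, \emph{Trudy Mat. Inst. Steklov} {\bf159} (1983),
5--36.

\bibitem{KLW} M. Korobkov, W. Lyu, S. Weng, On the existence of helical
invariant solutions to steady Navier--Stokes equations, 2022.

\bibitem{KPR13} M.V. Korobkov, K. Pileckas, R. Russo, On the flux problem in
the theory of steady Navier--Stokes equations with nonhomogeneous boundary
conditions, arXiv:1009.4024; \emph{Arch. Ration. Mech. Anal.} {\bf207} (2013),
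185--213.

\bibitem{KPR15} M.V. Korobkov, K. Pileckas, R. Russo, Solution of Leray's
problem for stationary Navier--Stokes equations in plane and axially symmetric
spatial domains, \emph{Ann. of Math.} {\bf181} (2015), 769--807.

\bibitem{KPRbook} M.V. Korobkov, K. Pileckas, R. Russo, \emph{The Steady
Navier--Stokes System: Basics of the Theory and the Leray Problem},
Birkh\"auser, 2024.

\bibitem{KR} M. Korobkov, X. Ren, Leray's plane stationary solutions at small
Reynolds numbers, arXiv:2105.08898.

\bibitem{Leray} J. Leray, \'Etude de diverses \'equations int\'egrales non
lin\'eaires et de quelques probl\`emes que pose l'hydrodynamique, \emph{J.
Math. Pures Appl.} {\bf12} (1933), 1--82.

\bibitem{Licht} M.W. Licht, Smoothed projections over weakly Lipschitz domains,
arXiv:1612.02756.

\bibitem{LV} J. Luukkainen, J. V\"ais\"al\"a, Elements of Lipschitz topology,
\emph{Ann. Acad. Sci. Fenn. Ser. A I Math.} {\bf3} (1977), 85--122.

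\bibitem{Moser} J. Moser, On Harnack's theorem for elliptic differential
equations, \emph{Comm. Pure Appl. Math.} {\bf14} (1961), 577--591.

\bibitem{Takeshita} A. Takeshita, A remark on Leray's inequality, \emph{Pacific
J. Math.} {\bf157} (1993), 151--158.

\bibitem{Zhang} Z. Zhang, Leray's problem for the stationary Navier--Stokes
equations with low-regularity data in planar and three-dimensional axisymmetric
Lipschitz domains, arXiv:2611.29707 (2026).

\end{thebibliography}
\end{document}
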